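\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\DD}{\mathcal{D}_\theta}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}
\title{Optimal Continuous Dependence for Anisotropic Degenerate
Parabolic-Hyperbolic Equations with Stochastic Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

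\begin{abstract}
We determine the $L^1$ modulus of continuity with which kinetic solutions of
heterogeneous, anisotropic, stochastic degenerate parabolic-hyperbolic equations
depend on their data. Let the derivative of the flux, the square root of the
diffusion matrix, and the noise function be H\"older continuous with exponents
$\kappa,\gamma\in(0,1]$ and $\lambda\in[\frac12,1]$, and let the data have spatial
regularity of order $s\in(0,1]$. For $\lambda>\frac12$, the dependence on the noise
function is H\"older continuous with exponent
\[
\min\Big\{2-\frac1\lambda,\ \frac{2s(1+\kappa)}{1+s(2+\kappa)},\
\frac{s(1+2\gamma)}{1+s(1+\gamma)}\Big\},
\]
and for $\lambda=\frac12$ it is logarithmic. In every dimension $d\ge2$, and for all
values of the four exponents, this rate is optimal, as are the rates obtained for the
flux, the diffusion, and the initial data. The proof replaces the doubling of
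variables by a comparison of arbitrarily many copies of the two solutions.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The subject of this paper is the rate at which a kinetic solution of
\begin{equation}\label{eq:u}
\pd_t u+\nabla\cdot F(u,x)=\nabla\cdot(A(u)\nabla u)+\sigma(u)\dot W,
\qquad u|_{t=0}=u_0,
\end{equation}
responds to a change in the data. Here $x\in\T^d=\R^d/\mathbb Z^d$, the matrix $A(u)$
is symmetric and positive semi-definite, and $W$ is a real Brownian motion on a
filtered probability space satisfying the usual conditions. Let $v$ solve
\begin{equation}\label{eq:v}
\pd_t v+\nabla\cdot G(v,x)=\nabla\cdot(B(v)\nabla v)+\tau(v)\dot W,
\qquad v|_{t=0}=v_0 .
\end{equation}
Write $D_x\cdot F$ for the divergence of $F$ in $x$ at fixed $u$, and put
\begin{equation}\label{eq:dist}
\begin{aligned}
\delta_0&:=\Ex\|v_0-u_0\|_{L^1}, &\quad
\delta_1&:=\|G_u-F_u\|_{L^\infty}+\|\sqrt B-\sqrt A\|_{L^\infty},\\
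\delta_2&:=\|D_x\cdot(G-F)\|_{L^\infty}, &
\ep&:=\|\tau-\sigma\|_{L^\infty}.
\end{aligned}
\end{equation}

Suppose that $F_u$, $\sqrt A$, and $\sigma$ are H\"older continuous in $u$ with exponents
$\kappa\in(0,1]$, $\gamma\in(0,1]$, and $\lambda\in[\frac12,1]$, and that $u_0$ and
$D_x\cdot F$ have regularity of order $s\in(0,1]$ in $x$. We prove in
Theorem~\ref{thm:main} that
\begin{equation}\label{eq:main}
\sup_{t\le T}\Ex\|v(t)-u(t)\|_{L^1}\le C\big(\delta_0+\delta_1^{s}+\delta_2+\varpi(\ep)\big).
\end{equation}
Here $\varpi(\ep)=1/\log(2+\ep^{-1})$ if $\lambda=\frac12$, and $\varpi(\ep)=\ep^r$ if
$\lambda>\frac12$, where $r:=\min\{r_\sigma,r_F,r_A\}$ and
\begin{equation}\label{eq:r}
r_\sigma:=2-\frac1\lambda,\qquad
r_F:=\frac{2s(1+\kappa)}{1+s(2+\kappa)},\qquad
r_A:=\frac{s(1+2\gamma)}{1+s(1+\gamma)} .
\end{equation}
The constant depends on the data only through the bounds in the hypotheses.
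Theorem~\ref{thm:opt} shows that, with such a constant and for $d\ge2$, none of the four
terms in \eqref{eq:main} can be improved, whatever the values of
$s,\kappa,\gamma,\lambda$. In particular, the dependence on the noise is Lipschitz
exactly when all four exponents equal one. For $\lambda<\frac12$ there is no modulus of
continuity at all. For $d=1$ we prove optimality whenever
$r_A\ge\min\{r_\sigma,r_F\}$; we do not know the best exponent in the remaining
one-dimensional cases.

For deterministic equations with $BV$ data, estimates in terms of $\sqrt B-\sqrt A$ are
due to Cockburn--Gripenberg \cite{CG} and, in the anisotropic setting of
Chen--Perthame \cite{CPe}, to Chen--Karlsen \cite{CK}. Well-posedness with
multiplicative noise was obtained by Feng--Nualart \cite{FN} and
Debussche--Vovelle \cite{DV} for $A=0$, and by Debussche--Hofmanov\'a--Vovelle
\cite{DHV} for anisotropic diffusion with $\gamma>\frac12$. Chen--Ding--Karlsen
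\cite{CDK} proved Lipschitz dependence on a Lipschitz noise function for $A=0$, a smooth
homogeneous flux, and $BV$ data. For isotropic diffusion and $BV$ data,
Koley--Majee--Vallet \cite{KMV} obtained the exponent $\frac12$, with a weighted distance
between the noise functions. Dareiotis--Gerencs\'er--Gess \cite{DGG} proved stability
for porous medium equations; they reduce the parabolic error of the doubling argument by
using that $\sqrt A$ is singular at one point only.

The closest work is that of Chen--Pang \cite{CP}, whose setting we adopt. Their
Theorem~6.1 treats \eqref{eq:u}--\eqref{eq:v} for $\gamma,\lambda>\frac12$. For $s=1$ it
gives the power $\min\{\frac\kappa2,2\lambda-1\}$ of $\ep$ at best, and optimizing its
general two-parameter form gives at best
$\min\{r_\sigma,\frac{2s\kappa}{1+s+s\kappa}\}\le\frac23$. Chaudhary \cite{Cha}, who also
allows a fractional Laplacian, obtained
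$\min\{\frac\kappa2,\frac\gamma2,2\lambda-1\}$ for $BV$ data and a homogeneous flux. The
exponent $r_\sigma$ and the logarithm are what the Yamada--Watanabe method \cite{YW,GR}
yields for ordinary stochastic equations. The exponents $r_F$ and $r_A$ come from the
interaction of the noise with the flux and with the anisotropy.

In the doubling of variables, $|u(x)-v(y)|$ is smoothed at a scale $\rho$ and $x-y$ is
localized at a scale $\theta$. The noise costs $\ep^2/\rho$, while the flux and the
diffusion produce errors of order $\rho^\kappa/\theta$ and $\rho^{2\gamma}/\theta^2$. We
gain a factor $\rho$ in both errors. To do so, we sample the two solutions at $M$ nearby
points and use as an entropy the Moreau envelope of the mean pairwise distance between the
$M$ values. This envelope smooths only where the values accumulate with density at least
of order $1/\rho$, which happens on a set of levels of measure $O(\rho)$. The
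contribution of all other levels disappears as $M\to\infty$. The Hessian of this envelope
is known from the study of the clustered lasso; see Lin--Liu--Sun--Toh \cite{LLST}. With
more than two variables, the commutators of the matrices $\sqrt{A(\xi)}$ no longer
cancel. We remove them by adding to $A$ an antisymmetric matrix, which is a one-scale
version of the L\'evy area lift of a H\"older path \cite{LV}.

The paper has seven sections. Kinetic solutions are recalled in \S\ref{sec:kin}, and the
entropies are constructed in \S\ref{sec:ent}. The basic inequality is derived in
\S\ref{sec:frame}. It gives $L^1$--stability and fractional $BV$ regularity in
\S\ref{sec:stab}, and estimate \eqref{eq:main} in \S\ref{sec:cd}. The lower bounds are
proved in \S\ref{sec:opt}.

We end with the notation and the hypotheses. Put $\jb\xi:=1+|\xi|$, $\alpha:=\sqrt A$,
$\beta:=\sqrt B$, and $b:=D_x\cdot F$. The Nikolskii semi-norm of a random function is
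\[
[w]_s:=\sup_{h\ne0}|h|^{-s}\,\Ex\|w(\cdot+h)-w\|_{L^1}.
\]
Fix $T>0$, $p\ge2$, and $L\ge1$. We assume that $F\in C^1(\R\times\T^d;\R^d)$ and
\begin{align}
&|F_u(\xi,x)-F_u(\xi,y)|\le L|x-y|,\label{H1}\\
&|F_u(\xi,x)-F_u(\zeta,x)|\le L(\jb\xi+\jb\zeta)^{p-1}|\xi-\zeta|^\kappa,\label{H2}\\
&|b(\xi,x)-b(\xi,y)|\le L\jb\xi^p|x-y|^s,\label{H3}\\
&|\alpha(\xi)-\alpha(\zeta)|\le L|\xi-\zeta|^\gamma,\label{H4}\\
&|\sigma(\xi)-\sigma(\zeta)|\le L|\xi-\zeta|^\lambda,\qquad|\sigma(0)|\le L,\label{H5}\\
&\Ex\|u_0\|_{L^{p+1}}^{p+1}\le L,\label{H6}
\end{align}
and that the same holds for $(G,B,\tau,v_0)$. Apart from the larger range of $\gamma$ and
$\lambda$, these hypotheses differ from those of \cite{CP} in two respects. We ask for one
more moment, which makes $F(u,x)$ integrable. Also, \cite{CP} lists only a bound on
$D_x\cdot F_u$ in place of \eqref{H1}, although \eqref{H1} is what enters the flux
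estimate in the proof of Proposition~3.2 there. Unless stated otherwise, $C$ depends only
on $d,T,p,L,s,\kappa,\gamma,\lambda$.

\section{Stochastic Kinetic Solutions}\label{sec:kin}

We write the kinetic equation for $\one_{u>\xi}$ directly against test functions of the
form $S'(\xi)\phi(x)$.

\begin{defin}\label{def:sol}
An adapted process $u\in L^2(\Omega;C([0,T];L^2(\T^d)))$ is a \emph{kinetic solution} of
\eqref{eq:u} if the following two conditions hold.
\begin{itemize}
\item[(i)] There is $g\in L^2(\Omega\times\T^d\times(0,T);\R^d)$ such that, for
$\psi\in C_b(\R)$ and almost every $(\omega,t)$,
\begin{equation}\label{eq:chain}
\nabla\cdot\int_0^u\psi(\xi)\alpha(\xi)\dd\xi=\psi(u)\,g\qquad\text{in }\mathcal D'(\T^d).
\end{equation}
\item[(ii)] There is an almost surely finite random measure $m\ge0$ on
$\R\times\T^d\times[0,T]$ such that, for $S\in C_c^\infty(\R)$ and
$\phi\in C^\infty(\T^d)$, almost surely for all $t$,
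\begin{align}
&\int \big(S(u(t))-S(u_0)\big)\phi\dd x\notag\\
&=\int_0^t\!\!\int\!\!\int_0^uS'(\xi)\big(\nabla\cdot(F_u(\xi,x)\phi)
 +A(\xi):\nabla^2\phi\big)\dd\xi\dd x\dd t'\notag\\
&\quad+\int_0^t\!\!\int\Big(S''(u)\big(\tfrac12\sigma(u)^2-|g|^2\big)
 -S'(u)b(u,x)\Big)\phi\dd x\dd t'\notag\\
&\quad-\int_{\R\times\T^d\times[0,t]}S''(\xi)\phi\dd m
 +\int_0^t\!\!\int S'(u)\sigma(u)\phi\dd x\dd W.\label{eq:kin}
\end{align}
\end{itemize}
\end{defin}

\begin{rem}
Identity \eqref{eq:chain} is the chain rule of \cite{CPe}. By bounded pointwise
approximation from a countable family, its exceptional set can be taken independent of
$\psi$. The kinetic solutions of \cite{CP} and \cite{DHV} have continuous paths
(\cite[Corollary~4.1]{CP}, \cite[Theorem~2.7]{DHV}) and satisfy
Definition~\ref{def:sol}. We refer to those papers for existence. Our estimates hold for
any two kinetic solutions, and their proofs use no existence theorem.
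\end{rem}

By \eqref{H1}, \eqref{H3}, and $\int b(0,x)\dd x=0$, we have
\begin{equation}\label{eq:b}
|D_x\cdot F_u|\le C,\qquad|b(\xi,x)-b(\zeta,x)|\le C|\xi-\zeta|,\qquad|b(\xi,x)|\le C\jb\xi .
\end{equation}

\begin{lma}\label{lem:mom}
A kinetic solution satisfies $\sup_{t\le T}\Ex\|u(t)\|_{L^{p+1}}^{p+1}\le C$.
\end{lma}

\begin{proof}
For $\phi=1$, truncation and mollification extend \eqref{eq:kin} to all $S\in C^2$ with
bounded $S''$. Take $S(0)=1$, $S'(0)=0$, and $S''=\min\{\jb\xi,R\}^{p-1}$ with $R\ge1$.
Then $\jb\xi^2S''+\jb\xi|S'|\le CS$ uniformly in $R$. The stochastic integral is a
martingale, since its integrand is bounded by $C_R(1+\sup_t\|u\|_{L^2}^2)\in L^1(\Omega)$.
Hence \eqref{H5}, \eqref{eq:b}, and the Gronwall inequality give
$\Ex\int S(u(t))\dd x\le C\,\Ex\int S(u_0)\dd x$. Let $R\to\infty$.
\end{proof}

\section{Entropies of Many Variables}\label{sec:ent}

Let $M\ge2$ be even, let $\rho\in(0,1]$, and set
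\[
\Gamma(\xi):=\frac1{M^2}\sum_{i<j}|\xi_i-\xi_j|\qquad\text{for }\xi\in\R^M .
\]
Subscripts on $\Gamma$ and $\Theta$ denote partial derivatives. No summation convention is
used.

\begin{defin}
A function $\Theta\in C^\infty(\R^M)$ with bounded second derivatives is an
\emph{$(M,\rho)$--entropy} if, with $c_{ij}:=-\Theta_{ij}$ for $i\ne j$,
\begin{itemize}
\item[(E1)] $\sum_i\Theta_i=0$, $|\Theta_i|\le1/M$, and $|\Theta-\Gamma|\le\rho$;
\item[(E2)] $\int_\R|\Theta_i-\Gamma_i|\dd\xi_i\le8\rho/M$;
\item[(E3)] $c_{ij}\ge0$ and $\int_\R c_{ij}\dd\xi_j\le2/M^2$;
\item[(E4)] if $c_{ij}(\xi)\ne0$, there is a set of indices $\CC\supset\{i,j\}$ such that
$|\xi_k-\xi_l|\le2\rho|\CC|/M$ for all $k,l\in\CC$.
\end{itemize}
Conditions (E2)--(E3) are required for all values of the remaining variables. The
\emph{noise cost} of $\Theta$ is
\[
\Sigma(\Theta):=\sup_{\xi\in\R^M}\sum_{i<j}c_{ij}(\xi)\big(\ep^2+|\xi_i-\xi_j|^{2\lambda}\big).
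\]
\end{defin}

Note that $\Theta_{ii}=\sum_{j\ne i}c_{ij}\ge0$, and that $c_{ij}=0$ when
$|\xi_i-\xi_j|>2\rho$. The first example is the function of Yamada--Watanabe \cite{YW}.

\begin{lma}\label{lem:YW}
If $\ep\le\rho\le\frac12$, there is a $(2,\rho)$--entropy with
$\Sigma(\Theta)\le C/\log(1/\rho)$.
\end{lma}

\begin{proof}
Let $\chi\in C_c^\infty((-1,1);[0,1])$ be even and equal to $1$ on $[-\frac12,\frac12]$.
Define $\eta$ by $\eta(0)=\eta'(0)=0$ and
$\eta''(y)=c_\rho\chi(y/\rho)(y^2+\rho^4)^{-1/2}$, with $c_\rho$ chosen so that
$\int\eta''=2$. Then $c_\rho\le1/\log(1/\rho)$, and $\Theta=\frac14\eta(\xi_1-\xi_2)$
satisfies (E1)--(E4). On the support of $\eta''$ we have
$\ep^2+|y|^{2\lambda}\le\rho^2+|y|$, which gives the bound on $\Sigma(\Theta)$.
\end{proof}

\begin{lma}\label{lem:Moreau}
For all $M$ and $\rho$, there is an $(M,\rho)$--entropy with $\Theta_{ii}\le1/(\rho M)$.
In particular, $\Sigma(\Theta)\le C(\ep^2\rho^{-1}+\rho^{2\lambda-1})$ uniformly in $M$.
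\end{lma}

\begin{proof}
The construction has three steps.

\smallskip
1. \emph{The envelope.} Let
\[
\Theta^0(\xi):=\min_{y\in\R^M}\Big\{\Gamma(y)+\frac{|\xi-y|^2}{2\rho M}\Big\}.
\]
As for any Moreau envelope of a convex function, the minimizer $y=y(\xi)$ is unique and
Lipschitz in $\xi$, and $\nabla\Theta^0=(\xi-y)/(\rho M)$. The minimizer is characterized
by
\begin{equation}\label{eq:EL}
\xi_i-y_i=\frac\rho M\sum_{k\ne i}e_{ik},\qquad e_{ik}=-e_{ki}\in[-1,1],
\end{equation}
where $e_{ik}=\operatorname{sgn}(y_i-y_k)$ if $y_i\ne y_k$. Thus
$\Theta^0_i=M^{-2}\sum_{k\ne i}e_{ik}$, and
\begin{equation}\label{eq:close}
|\xi_i-y_i|\le\rho-\rho/M,\qquad\Gamma(y)\le\Theta^0(\xi)\le\Gamma(\xi).
\end{equation}

2. \emph{Clusters.} Call a maximal set $\CC$ of indices with equal $y_i$ a cluster. For
$i,j\in\CC$, the indices $k\notin\CC$ contribute equally to the two equations
\eqref{eq:EL}, so that
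\begin{equation}\label{eq:diam}
|\xi_i-\xi_j|\le2\rho(|\CC|-1)/M.
\end{equation}
Summing \eqref{eq:EL} over $\CC$ shows that $y_i$ is the mean of $(\xi_k)_{k\in\CC}$ plus
a constant determined by the ordered partition into clusters. There are finitely many such
partitions. Hence, almost everywhere, $\Theta^0_{ii}\le1/(\rho M)$ and, for $i\ne j$,
\[
-\Theta^0_{ij}=\begin{cases}(\rho M|\CC|)^{-1}&\text{if $i,j$ lie in one cluster $\CC$},\\
0&\text{otherwise}.\end{cases}
\]
Now fix all variables but $\xi_j$. If $\xi_j$ is large, then $e_{kj}=-1$ for all $k\ne j$,
so that $(y_k-\rho/M)_{k\ne j}$ solves \eqref{eq:EL} with the index $j$ deleted. If
$-\xi_j$ is large, $(y_k+\rho/M)_{k\ne j}$ solves the same system. That system
characterizes the minimizer of a strictly convex function and has only one solution.
Therefore
\begin{equation}\label{eq:jump}
\Theta^0_i\big|_{\xi_j=-\infty}-\Theta^0_i\big|_{\xi_j=+\infty}=2/M^2\qquad(i\ne j).
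\end{equation}

3. \emph{Mollification.} Let $\Theta$ be the convolution of $\Theta^0$ with a smooth
probability density supported in $[-\rho/M,\rho/M]^M$. Since $\Gamma$ is $1$--Lipschitz
for the maximum norm, \eqref{eq:EL}--\eqref{eq:close} give (E1). They also give
\[
|\Theta_i-\Gamma_i|\le2M^{-2}\,\#\{k\ne i:|\xi_k-\xi_i|\le2\rho\},
\]
and hence (E2). Property (E3) follows from \eqref{eq:jump}, and (E4) from
\eqref{eq:diam}. Finally, $\sum_{i<j}c_{ij}=\frac12\sum_i\Theta_{ii}\le1/(2\rho)$.
\end{proof}

The next lemma is the source of the additional factor $\rho$.

\begin{lma}\label{lem:cover}
Let $\Theta$ be an $(M,\rho)$--entropy, $I$ a bounded interval, $0\le k\le p$, and
$0<\vartheta\le1$. For $i\ne j$ and any values of $(\xi_l)_{l\ne i,j}$,
\[
\int_I\int_\R c_{ij}\jb{\xi_i}^k|\xi_i-\xi_j|^\vartheta\dd\xi_j\dd\xi_i
\le\frac{C\rho^\vartheta}{M^2}\Big(\frac\rho M\sum_{l\ne i,j}\jb{\xi_l}^k
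+\frac1{M^{\vartheta}}\int_I\jb\zeta^k\dd\zeta\Big).
\]
\end{lma}

\begin{proof}
Let $E$ be the set of $\zeta\in\R$ such that, for some $n\in\{3,\dots,M\}$, the interval
$[\zeta-2\rho n/M,\zeta+2\rho n/M]$ contains $\xi_l$ for at least $n-2\ge n/3$ indices
$l\ne i,j$. By the Vitali lemma, there are disjoint intervals $I'$ of this kind whose
fivefold dilates cover $E$. Each satisfies $|I'|\le4$ and
$|I'|\le12\frac\rho M\#\{l\ne i,j:\xi_l\in I'\}$. Consequently,
\[
\int_E\jb\zeta^k\dd\zeta\le\frac{C\rho}M\sum_{l\ne i,j}\jb{\xi_l}^k .
\]
On the support of $c_{ij}$ we always have $|\xi_i-\xi_j|\le2\rho$. If $c_{ij}\ne0$ and
$\xi_i\notin E$, the set in (E4) must be $\{i,j\}$, so that $|\xi_i-\xi_j|\le4\rho/M$. It
remains to integrate in $\xi_j$ by (E3).
\end{proof}

\section{Framework for the Comparison of Two Solutions}\label{sec:frame}

Let $u$ and $v$ be kinetic solutions of \eqref{eq:u} and \eqref{eq:v}. Fix an
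$(M,\rho)$--entropy $\Theta$ and a number $\theta\in(0,1]$ with $\theta\ge\delta_1$. All
constants $C$ are independent of $M,\rho,\theta$, and $\Theta$. The quantity to be
estimated is
\[
\DD(t):=\sup_{|h|\le\theta}\Ex\|u(\cdot+h,t)-v(\cdot,t)\|_{L^1}.
\]

For $i\le M/2$, let $w_i:=u(x_i,t)$, and let $a_i,b_i,A_i,\alpha_i,\sigma_i,g_i$ stand for
$F_u,b,A,\alpha,\sigma,g(x_i,t)$. For $i>M/2$, the same symbols denote the corresponding
objects for $v$. Put $\w:=(w_1,\dots,w_M)$. Functions on $\R^M$ are evaluated at $\w$
unless another argument is shown. Under an integral in $\xi_i$, the $i$th entry of the
argument is replaced by $\xi_i$.

Let $J(x):=c\exp(-\sqrt{1+|x|^2})$ have unit mass on $\R^d$, and let $J_\theta$ be the
periodization of $\theta^{-d}J(\cdot/\theta)$. Define
\[
\vp:=\prod_{i=1}^MJ_\theta(x_i-z),\qquad \mathrm{d}X:=\mathrm{d}x_1\cdots\mathrm{d}x_M\dd z .
\]
Writing $\nabla_i$ for the gradient in $x_i$, we have, for $i\ne j$,
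\begin{equation}\label{eq:phi}
\sum_l\nabla_l\vp=-\nabla_z\vp,\qquad|\nabla_i\vp|\le\theta^{-1}\vp,\qquad
|\nabla_i\otimes\nabla_j\vp|\le\theta^{-2}\vp .
\end{equation}
We often use that a function independent of $x_i$ has zero integral against a derivative
in $x_i$.

\begin{lma}\label{lem:D}
For $i\ne j$,
\[
\Ex\int|w_i-w_j|\Big(1+\frac{|x_i-z|}\theta\Big)\vp\dd X\le C\DD,
\qquad\DD\le C\,\Ex\int\Gamma\vp\dd X .
\]
\end{lma}

\begin{proof}
For $w,w'\in\{u,v\}$, the triangle inequality gives
$\Ex\|w(\cdot+h)-w'\|_{L^1}\le C(1+|h|/\theta)\DD$ for all $h\in\R^d$. The first bound
follows, since $J$ has finite second moments.

Next put $e(h):=\Ex\|u(\cdot+h)-v\|_{L^1}$. Then
$e(h)\le e(h_1)+e(h_2)+e(h-h_1+h_2)$. Averaging over $|h_1|,|h_2|\le\theta$ gives
$\DD\le C\theta^{-d}\int_{|h|\le3\theta}e(h)\dd h$. The $M^2/4$ pairs $i\le M/2<j$ give
\[
\Ex\int\Gamma\vp\dd X\ge\frac1{4\theta^d}\int_{\R^d}e(h)\,(J*J)(h/\theta)\dd h,
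\]
and $J*J$ is bounded below on the ball of radius $3$.
\end{proof}

\subsection{Product Estimate}

\begin{prop}\label{prop:prod}
For $t\le T$,
\[
\Ex\int\Theta(\w(t))\vp\dd X\le\Ex\int\Theta(\w(0))\vp\dd X
+\Ex\int_0^t(I^a+I^F+I^\sigma)\dd t',
\]
where
\begin{align*}
I^a&=\sum_i\int\Big(\int_0^{w_i}\Theta_iA_i(\xi_i)\dd\xi_i:\nabla_i^2\vp
 -\Theta_{ii}|g_i|^2\vp\Big)\dd X,\\
I^F&=\sum_i\int\Big(\int_0^{w_i}\Theta_i\nabla_i\cdot\big(a_i(\xi_i,x_i)\vp\big)\dd\xi_i
 -\Theta_ib_i(w_i,x_i)\vp\Big)\dd X,\\
I^\sigma&=\frac12\sum_{i<j}\int c_{ij}\big(\sigma_i(w_i)-\sigma_j(w_j)\big)^2\vp\dd X .
\end{align*}
\end{prop}

\begin{proof}
Fix $z$. First replace $\Theta$ by a product $\prod_iS_i(\xi_i)$ with
$S_i\in C_c^\infty(\R)$. By \eqref{eq:kin}, each process
$\int S_i(w_i)J_\theta(x_i-z)\dd x_i$ is a continuous semimartingale. The It\^o product
rule expresses the increment of $\int\Theta\vp\dd x_1\cdots\mathrm{d}x_M$ as the sum of the
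following terms, none of them yet integrated in $z$:
\begin{itemize}
\item the time integrals of $I^a$, of $I^F$, and of
$\frac12\sum_{i,j}\int\Theta_{ij}\sigma_i(w_i)\sigma_j(w_j)\vp$;
\item the It\^o integral of $\sum_i\int\Theta_i\sigma_i(w_i)\vp$;
\item for each $i$, the integral of $-\Theta_{ii}\vp$ against the kinetic measure of $w_i$
in $(\xi_i,x_i,t')$ and Lebesgue measure in the other $x_l$.
\end{itemize}
This identity is linear in $\Theta$. By truncation and polynomial approximation, our
entropy is the limit in $C^2_{\rm loc}$ of finite sums of such products, with uniformly
bounded first and second derivatives. The measures are almost surely finite, $g_i$ is
square integrable, and the other integrands grow at most like $\sum_i\jb{w_i}^{p+1}$. By
Lemma~\ref{lem:mom} and dominated convergence, the identity holds for $\Theta$ itself.

The measure terms are now non-positive, because $\Theta_{ii}\ge0$, and the It\^o integral
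is a martingale. Since $\Theta_{ii}=\sum_{j\ne i}c_{ij}$, the It\^o correction equals
$I^\sigma$. Take expectations and integrate in $z$.
\end{proof}

\subsection{Difference Estimates}

The parabolic term requires the following correction for commutators.

\begin{lma}\label{lem:area}
There are continuous functions $\Lambda_i$ on $\R$, with values in the antisymmetric
matrices and of at most quadratic growth, such that
\[
D_{ij}(\xi,\zeta):=A_i(\xi)+A_j(\zeta)-2\alpha_i(\xi)\alpha_j(\zeta)
+\Lambda_i(\xi)-\Lambda_j(\zeta)
\]
satisfies $|D_{ij}(\xi,\zeta)|\le C(\delta_1^2+\rho^\gamma|\xi-\zeta|^\gamma)$ whenever
$|\xi-\zeta|\le2\rho$.
\end{lma}

\begin{proof}
Write $[P,P']=PP'-P'P$. For pairs of matrices $\mathbf P=(P,\Lambda)$ and
$\mathbf P'=(P',\Lambda')$, put
$\mathcal E(\mathbf P,\mathbf P'):=\Lambda-\Lambda'-[P,P']$. Then
$\mathcal E(\mathbf P',\mathbf P)=-\mathcal E(\mathbf P,\mathbf P')$, and
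\begin{equation}\label{eq:chen}
\mathcal E(\mathbf P,\mathbf P'')=\mathcal E(\mathbf P,\mathbf P')
+\mathcal E(\mathbf P',\mathbf P'')+[P-P',P'-P''].
\end{equation}
Define $\Lambda$ by $\Lambda(0)=0$ and
\[
\Lambda(\xi)=\Lambda(k\rho)+[\alpha(\xi),\alpha(k\rho)]
\qquad\text{for }\xi\in[k\rho,(k+1)\rho],\ k\in\mathbb Z .
\]
The increment over a cell near $\xi$ is $O(\jb\xi)$, so that $\Lambda$ grows at most
quadratically. Let $\mathbf P(\xi):=(\alpha(\xi),\Lambda(\xi))$. If $\xi,\zeta$ lie in the
$k$th cell, \eqref{eq:chen} gives
\[
\mathcal E(\mathbf P(\xi),\mathbf P(\zeta))
=[\alpha(\xi)-\alpha(\zeta),\alpha(k\rho)-\alpha(\zeta)],
\]
which is bounded by $C\rho^\gamma|\xi-\zeta|^\gamma$. Splitting at the grid points extends
this bound to $|\xi-\zeta|\le2\rho$.

Set $\Lambda_i:=\Lambda+[\alpha_i,\alpha]$ and $\mathbf P_i:=(\alpha_i,\Lambda_i)$. Then
$\mathcal E(\mathbf P_i(\xi),\mathbf P(\xi))=0$ and $|\alpha_i-\alpha|\le\delta_1$. Two
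more applications of \eqref{eq:chen} bound
$\mathcal E(\mathbf P_i(\xi),\mathbf P_j(\zeta))$ by
$C(\delta_1^2+\rho^\gamma|\xi-\zeta|^\gamma)$. Finally,
\[
D_{ij}(\xi,\zeta)=(\alpha_i(\xi)-\alpha_j(\zeta))^2
+\mathcal E(\mathbf P_i(\xi),\mathbf P_j(\zeta)).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:basic}
For every $(M,\rho)$--entropy $\Theta$ and every $\theta\in(0,1]$ with $\theta\ge\delta_1$,
\begin{equation}\label{eq:basic}
\begin{aligned}
\sup_{t\le T}\DD(t)\le C\Big(&\DD(0)+\delta_2+\theta^s+\rho+\Sigma(\Theta)\\
&+\frac{\rho^\kappa(\rho+M^{-\kappa})}\theta
+\frac{\rho^{2\gamma}(\rho+M^{-\gamma})}{\theta^2}\Big).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
We estimate the terms of Proposition~\ref{prop:prod} in four steps.

\smallskip
1. \emph{Parabolic term.} For $i\ne j$ and a matrix function $P(\xi_i,\xi_j)$, put
\[
T_{ij}[P]:=\int\Big(\int_0^{w_i}\!\!\int_0^{w_j}c_{ij}P\dd\xi_j\dd\xi_i\Big)
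:\nabla_i\otimes\nabla_j\vp\dd X,
\]
so that $T_{ji}[P]=T_{ij}[P^\top]$. Coefficients with index $i$ are evaluated at $\xi_i$.

Since $\nabla_i^2\vp$ is symmetric, we may replace $A_i$ by $A_i+\Lambda_i$ in $I^a$. By
\eqref{eq:phi},
\[
\nabla_i^2\vp=-\sum_{j\ne i}\nabla_i\otimes\nabla_j\vp-\nabla_i\otimes\nabla_z\vp,
\]
and the last term disappears on integration in $z$. In the $j$th term, write
$\Theta_i=\Theta_i|_{\xi_j=0}-\int_0^{w_j}c_{ij}\dd\xi_j$. The first summand does not
depend on $x_j$ and contributes nothing. The first part of $I^a$ therefore equals
\[
\sum_i\sum_{j\ne i}T_{ij}[A_i+\Lambda_i]=\sum_{i<j}T_{ij}[A_i+A_j+\Lambda_i-\Lambda_j].
\]
For the second part, we use
\[
\sum_i\Theta_{ii}|g_i|^2=\sum_{i<j}c_{ij}(|g_i|^2+|g_j|^2)\ge2\sum_{i<j}c_{ij}\,g_i\cdot g_j .
\]
The chain rule \eqref{eq:chain}, applied in $x_j$ and then in $x_i$, gives
$\int c_{ij}\,g_i\cdot g_j\,\vp\dd X=T_{ij}[\alpha_i\alpha_j]$. Hence
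\[
I^a\le\sum_{i<j}T_{ij}[D_{ij}].
\]

In $T_{ij}$ we may replace $\int_0^{w_i}\int_0^{w_j}$ by
$-\int_{-\infty}^{w_i}\int_{w_j}^\infty$, because the difference is a sum of functions
each of which is independent of $x_i$ or of $x_j$. On the support of $c_{ij}$, the
variable $\xi_i$ is then confined to $w_j-2\rho\le\xi_i\le w_i$. By (E3),
Lemma~\ref{lem:area}, and Lemma~\ref{lem:cover} with $k=0$ and $\vartheta=\gamma$,
\[
|T_{ij}[D_{ij}]|\le\frac C{\theta^2M^2}\int\Big(\big(\delta_1^2+\rho^{2\gamma}M^{-\gamma}\big)
\big(|w_i-w_j|+\rho\big)+\rho^{1+2\gamma}\Big)\vp\dd X .
\]
Using $\delta_1\le\theta$ and Lemmas~\ref{lem:mom} and \ref{lem:D}, we obtain
\begin{equation}\label{eq:Ia}
\Ex I^a\le C(\DD+\rho)+C\theta^{-2}\rho^{2\gamma}(\rho+M^{-\gamma}).
\end{equation}

2. \emph{Freezing the flux at the point $z$.} Since $\sum_i\Theta_i=0$, we may subtract
$b(w_1,z)$ from each $b_i(w_i,x_i)$ in $I^F$. By \eqref{H3} and \eqref{eq:b},
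\[
\Big|\sum_i\Theta_ib_i(w_i,x_i)\Big|
\le\frac CM\sum_i\big(\delta_2+\jb{w_i}^p|x_i-z|^s+|w_i-w_1|\big).
\]
This part of $\Ex I^F$ is thus at most $C(\delta_2+\theta^s+\DD)$.

Write $a_i(\xi,x_i)=a(\xi)+\tilde a_i$, where $a(\xi):=F_u(\xi,z)$. By \eqref{H1} and
$\delta_1\le\theta$,
\[
|\nabla_i\cdot(\tilde a_i\vp)|\le C(1+|x_i-z|/\theta)\vp .
\]
In the term containing $\tilde a_i$, the lower limit $0$ may be replaced by $w_j$ for any
$j\ne i$, since the difference is a divergence in $x_i$. By $|\Theta_i|\le1/M$ and
Lemma~\ref{lem:D}, these terms contribute at most $C\DD$. What remains of $I^F$ is
\[
\sum_i\int q_i\cdot\nabla_i\vp\dd X,\qquad q_i:=\int_0^{w_i}\Theta_i\,a(\xi_i)\dd\xi_i .
\]

3. \emph{A common entropy flux.} Let $\w^{j}:=(w_1,\dots,w_j,0,\dots,0)$. For a locally
bounded function $k$ on $\R$, define
\[
Q[k]:=\sum_jQ_j[k],\qquad Q_j[k]:=\int_0^{w_j}\Theta_j(\w^j)k(\xi_j)\dd\xi_j .
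\]
The fundamental theorem of calculus gives
\begin{align*}
q_i&=Q_i[a]-\sum_{j>i}\int_0^{w_i}\!\!\int_0^{w_j}c_{ij}(\w^j)a(\xi_i)\dd\xi_j\dd\xi_i,\\
Q_j[a]&=Q_j[a]\big|_{w_i=0}-\int_0^{w_i}\!\!\int_0^{w_j}c_{ij}(\w^j)a(\xi_j)\dd\xi_j\dd\xi_i
\qquad(j>i),
\end{align*}
while $Q_j[a]$ does not involve $w_i$ if $j<i$. Up to a function independent of $x_i$, we
therefore have $q_i=Q[a]-R_i$, where
\[
R_i:=\sum_{j>i}\int_0^{w_i}\!\!\int_0^{w_j}c_{ij}(\w^j)\big(a(\xi_i)-a(\xi_j)\big)\dd\xi_j\dd\xi_i .
\]
By \eqref{H2} and Lemma~\ref{lem:cover},
\[
|R_i|\le\frac{C\rho^\kappa}M\Big(\frac\rho M\sum_l\jb{w_l}^{p-1}+M^{-\kappa}\jb{w_i}^p\Big).
\]
Hence the terms $R_i$ contribute at most $C\theta^{-1}\rho^\kappa(\rho+M^{-\kappa})$.

For the common flux, \eqref{eq:phi} and an integration by parts in $z$ give
\[
\sum_i\int Q[a]\cdot\nabla_i\vp\dd X=\int Q[k]\,\vp\dd X,
\qquad k(\xi):=(D_x\cdot F_u)(\xi,z).
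\]
If $\Theta$ is replaced by $\Gamma$, the sum $Q[k]$ telescopes to
$M^{-2}\sum_{i<j}\int_{w_i\wedge w_j}^{w_i\vee w_j}k\dd\xi$, since the $j$th partial
derivative of this expression is $\Gamma_jk(w_j)$. By (E2), it follows that
$|Q[k]|\le\|k\|_{L^\infty}(\Gamma+8\rho)$. Together with Step~2 and Lemma~\ref{lem:D},
this yields
\begin{equation}\label{eq:IF}
\Ex I^F\le C(\DD+\rho+\delta_2+\theta^s)+C\theta^{-1}\rho^\kappa(\rho+M^{-\kappa}).
\end{equation}

4. \emph{It\^o correction and conclusion.} By \eqref{H5},
$|\sigma_i(w_i)-\sigma_j(w_j)|\le2\ep+L|w_i-w_j|^\lambda$, so that
$I^\sigma\le C\Sigma(\Theta)$. By $|\Theta-\Gamma|\le\rho$, Lemma~\ref{lem:D}, and
Proposition~\ref{prop:prod},
\[
\DD(t)\le C\Big(C\DD(0)+2\rho+\Ex\int_0^t(I^a+I^F+I^\sigma)\dd t'\Big).
\]
Insert \eqref{eq:Ia}--\eqref{eq:IF} and apply the Gronwall inequality to the continuous
function $\DD$.
\end{proof}

\section{$L^1$--Stability and Fractional $BV$ Estimates}\label{sec:stab}

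Two variables suffice in this section. Proposition~\ref{prop:basic} and
Lemma~\ref{lem:YW} give, for $\ep\le\rho\le\frac12$ and $\delta_1\le\theta\le1$,
\begin{equation}\label{eq:two}
\sup_{t\le T}\DD(t)\le C\Big(\DD(0)+\delta_2+\theta^s+\frac1{\log(1/\rho)}
+\frac{\rho^\kappa}\theta+\frac{\rho^{2\gamma}}{\theta^2}\Big).
\end{equation}
As a consequence, the stability and regularity of solutions, proved in
\cite[\S4--\S5]{CP} for $\gamma,\lambda>\frac12$, persist in the present range.

\begin{thm}
Two kinetic solutions $u,v$ of \eqref{eq:u}, with initial data $u_0,v_0$, satisfy
\[
\sup_{t\le T}\Ex\|v(t)-u(t)\|_{L^1}\le C\,\Ex\|v_0-u_0\|_{L^1},
\qquad\sup_{t\le T}[u(t)]_s\le C(1+[u_0]_s).
\]
\end{thm}

\begin{proof}
Here $\delta_1=\delta_2=\ep=0$. Letting $\rho\to0$ in \eqref{eq:two} gives
$\DD(t)\le C(\DD(0)+\theta^s)$. The first bound follows as $\theta\to0$, by continuity of
translations in $L^1$. The second follows by taking $v=u$.
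\end{proof}

\section{Continuous Dependence Estimate}\label{sec:cd}

\begin{thm}\label{thm:main}
Let $d\ge1$, $s,\kappa,\gamma\in(0,1]$, and $\lambda\in[\frac12,1]$. Let both sets of data
satisfy \eqref{H1}--\eqref{H6}, and let $[u_0]_s\le L$. Then any kinetic solutions $u$ of
\eqref{eq:u} and $v$ of \eqref{eq:v} satisfy
\[
\sup_{t\le T}\Ex\|v(t)-u(t)\|_{L^1}\le C\big(\delta_0+\delta_1^s+\delta_2+\varpi(\ep)\big),
\]
where $\delta_0,\delta_1,\delta_2,\ep$ are given by \eqref{eq:dist}, and
\[
\varpi(\ep)=\begin{cases}\ep^{\min\{r_\sigma,r_F,r_A\}}&\text{if }\lambda>\frac12,\\
1/\log(2+\ep^{-1})&\text{if }\lambda=\frac12,\end{cases}
\]
with the exponents \eqref{eq:r}. The constant depends only on
$d,T,p,L,s,\kappa,\gamma,\lambda$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:mom}, we may assume that $\delta_1,\ep\le\frac12$. All previous
estimates use $\ep$ only as an upper bound for $|\tau-\sigma|$, so we may also assume that
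$\ep>0$. Note that $\Ex\|v(t)-u(t)\|_{L^1}\le\DD(t)$ and $\DD(0)\le\delta_0+L\theta^s$.

\smallskip
1. \emph{The case $\lambda>\frac12$.} Use the entropy of Lemma~\ref{lem:Moreau} in
\eqref{eq:basic} and let $M\to\infty$. Since $\rho\le\rho^{2\lambda-1}$,
\[
\sup_{t\le T}\DD(t)\le C\Big(\delta_0+\delta_2+\theta^s+\frac{\ep^2}\rho
+\rho^{2\lambda-1}+\frac{\rho^{1+\kappa}}\theta+\frac{\rho^{1+2\gamma}}{\theta^2}\Big).
\]
Choose $\rho=\theta^\ell$ with
\[
\ell:=\max\Big\{\frac s{2\lambda-1},\ \frac{1+s}{1+\kappa},\ \frac{2+s}{1+2\gamma}\Big\}.
\]
Each of the last three terms is then at most $\theta^s$. With
$\theta:=\max\{\delta_1,\ep^{2/(s+\ell)}\}$ we also have $\ep^2/\rho\le\theta^s$. Finally,
$2s/(s+\ell)=r$, so that $\theta^s\le\delta_1^s+\ep^r$.

\smallskip
2. \emph{The case $\lambda=\frac12$.} Use \eqref{eq:two} with $\rho=\ep$ and
$\theta=\max\{\delta_1,\ep^{\min\{\kappa,\gamma\}/2}\}$. Every positive power of $\ep$
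that arises is at most $C/\log(1/\ep)$.
\end{proof}

\begin{rem}
The H\"older exponents of $(G,B,\tau)$ did not enter the estimates. As in \cite{CP}, they
may differ from those of $(F,A,\sigma)$. When Theorems~4.1 and 7.1 of \cite{CP} apply to
\eqref{eq:v}, one can also insert the solution of \eqref{eq:v} with initial value $u_0$.
This gives the one-sided form of \eqref{eq:main}, with $(v-u)_+$ and $(v_0-u_0)_+$.
\end{rem}

\begin{rem}
For $\lambda>\frac12$, the proof also covers a cylindrical Wiener process and noise
functions $\sigma,\tau:\R\times\T^d\to\ell^2$, provided that \eqref{H5} holds uniformly in
$x$ and $|\sigma(\xi,x)-\sigma(\xi,y)|\le L|x-y|^{s/r}$. The only change is an extra term
in $I^\sigma$, bounded by
$C\sum_i\int\Theta_{ii}|x_i-z|^{2s/r}\vp\dd X\le C\theta^{2s/r}/\rho=C\theta^s$.
\end{rem}

\section{Optimality of the Continuous Dependence Estimate}\label{sec:opt}

\begin{thm}\label{thm:opt}
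Let $d\ge2$, and let $T,p,s,\kappa,\gamma,\lambda$ be as in Theorem~\ref{thm:main}. There
are $L,c>0$ with the following property. For each of the distances
$\delta_0,\delta_1,\delta_2,\ep$ and every sufficiently small $\delta>0$, there are data
and solutions as in Theorem~\ref{thm:main} for which this distance is at most $\delta$,
the other three vanish, and $\sup_{t\le T}\Ex\|v(t)-u(t)\|_{L^1}$ is at least
\[
c\delta,\qquad c\delta^s,\qquad c\delta,\qquad c\varpi(\delta),
\]
respectively. For $d=1$, the same holds with $r$ replaced by $\min\{r_\sigma,r_F\}$.
\end{thm}

The examples for $r_F$ and $r_A$ have nonlinearities concentrated in a thin layer of
values. Without noise, the solution stays in the layer on a set of substantial measure. A
small additive noise prevents this, and thereby changes the macroscopic evolution.

\subsection{Two Model Problems}

Let $0<\mu\le\frac12$, $K\ge0$, and $\nu:=K\sqrt\mu\le1$. Consider on $\T^n$
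\begin{equation}\label{eq:model}
\pd_tU+\pd_1f(U/\mu)=\sum_{i=1}^n\pd_i^2\Phi_i(U/\mu)+\mu\Delta U+\nu\dot W,
\qquad U|_{t=0}=U_0,
\end{equation}
with one of the following two sets of data.

\smallskip\noindent
\emph{Model} (F). Take $n=1$, $\Phi_1=0$, $U_0=\sin2\pi x_1$, and
$f\in C_c^\infty((-1,1);[0,1])$ with $f(0)=1$.

\smallskip\noindent
\emph{Model} (A). Take $n=2$ and $f=0$. Let $\Phi(\xi):=\int_{-\infty}^\xi\chi^2$, where
$0\le\chi\in C_c^\infty(-1,1)$ and $\int\chi^2=1$, and set
\[
\Phi_1:=\tfrac12(\Phi+\Phi^2),\qquad\Phi_2:=\Phi,\qquad q:=\Phi_2-\Phi_1=\tfrac12\Phi(1-\Phi).
\]
Both $\sqrt{\Phi_1'}$ and $\sqrt{\Phi_2'}$ are smooth and compactly supported. Let
$U_0:=1-2\zeta(x_1)\zeta(x_2)$, where $\zeta\in C^\infty(\T)$ is even, non-increasing on
$[0,\frac12]$, equal to $1$ on $[0,\frac18]$, and equal to $0$ on $[\frac14,\frac12]$.

\smallskip
For each Brownian path, $Z:=U-\nu W$ solves a uniformly parabolic equation in divergence
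form, whose coefficients are bounded, smooth in $Z$, and H\"older continuous in $t$. By the
classical theory \cite[Ch.~V]{LSU}, there is a unique classical solution, and it is smooth
in $x$. It depends only on the past of $W$. By the It\^o formula and the energy identity,
$U$ is a kinetic solution with $m=0$. The maximum principle and the equation give
\begin{equation}\label{eq:weak}
|Z|\le1,\qquad\Big|\frac{\rm d}{{\rm d}t}\int Z\phi\dd x\Big|\le C\|\phi\|_{C^2}.
\end{equation}
In this subsection, constants are independent of $\mu$ and $K$.

Let $V$ be the solution with $K=0$. Since $\|V(t)\|_{L^2}\le\|U_0\|_{L^2}$,
\begin{equation}\label{eq:V}
\|V(t)-U_0\|_{L^2}^2\le2\int(U_0-V(t))U_0\dd x\le Ct .
\end{equation}

\begin{lma}\label{lem:occ}
In both models, for every $\eta>0$ there is $K\ge2$ such that
\[
\Ex\int_0^T\big|\{x:|U(x,t)|\le\mu\}\big|\dd t\le\eta\qquad\text{for all }\mu\le K^{-2}.
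\]
\end{lma}

\begin{proof}
Divide $\T^n$ into open grid cubes of side $1/N$, with $N$ even. Say that a set \emph{cuts}
a cube if it meets the cube without containing it. The first two steps show that each
superlevel set $\{U>k\}$ or $\{U\ge k\}$ cuts at most $4N^{n-1}$ cubes.

\smallskip
1. \emph{Model} (F). It suffices to prove that the superlevel sets are arcs. This amounts to
\[
H(y,t):=\min\{Z(y_1,t),Z(y_3,t)\}-\max\{Z(y_2,t),Z(y_4,t)\}\le0
\]
for $y_1\le y_2\le y_3\le y_4\le y_1+1$, which is true at $t=0$. If it fails later, then
$H-\eta't$ has a positive maximum at some $t_0>0$, for some $\eta'>0$. Among the maximizers
at time $t_0$, choose $y$ to maximize $Z(y_1)+Z(y_3)-Z(y_2)-Z(y_4)$. The four points are
distinct on $\T$. Hence $y_1,y_3$ are local maxima and $y_2,y_4$ are local minima of
$Z(\cdot,t_0)$. At a critical point, $\pd_tZ=\mu\pd_1^2Z$. It follows that
$H(y,t_0-h)\ge H(y,t_0)-o(h)$ as $h\downarrow0$, which contradicts maximality.

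\smallskip
2. \emph{Model} (A). By uniqueness, $Z$ is even in each variable. The derivative $\pd_iZ$
solves a linear parabolic equation, vanishes for $x_i\in\{0,\frac12\}$, and is initially
non-negative in between. By the maximum principle, $U$ is non-decreasing in each variable
on $[0,\frac12]^2$. A superlevel set therefore cuts at most one square on each diagonal of
direction $(1,1)$ in this quadrant, and at most $4N$ squares in all.

\smallskip
3. \emph{Occupation time.} For each cube $Q$, fix $0\le\phi_Q\in C_c^\infty(Q)$ of unit
mass, and let $Y_Q:=\int U\phi_Q\dd x$. If $Q\subset\{|U|\le\mu\}$, then $|Y_Q|\le\mu$. By
the previous steps,
\[
|\{|U|\le\mu\}|\le\frac8N+\sum_Q|Q|\,\one_{|Y_Q|\le\mu}.
\]
By \eqref{eq:weak}, $Y_Q-\nu W$ is Lipschitz in time with a constant $C_N$. Apply the
It\^o formula to $(Y_Q^2+\mu^2)^{1/2}$. The function $(y^2+\mu^2)^{1/2}$ is convex and
$1$--Lipschitz, and its second derivative is at least $1/(3\mu)$ on $[-\mu,\mu]$. Since
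$\nu^2=K^2\mu\le1$,
\[
\frac{K^2}6\,\Ex\int_0^T\one_{|Y_Q|\le\mu}\dd t\le\Ex|Y_Q(T)-Y_Q(0)|+C_NT\le\sqrt T+2C_NT .
\]
Choose first $N$ and then $K$ large.
\end{proof}

\begin{prop}\label{prop:model}
In both models, there are $K,c>0$ such that
$\sup_{t\le T}\Ex\|U(t)-V(t)\|_{L^1}\ge c$ for all sufficiently small $\mu$.
\end{prop}

\begin{proof}
We take $K$ from Lemma~\ref{lem:occ}, with $\eta$ to be chosen.

\smallskip
1. \emph{Model} (F). We claim that
$\liminf_{\mu\to0}\sup_{t\le T}\|V(t)-U_0\|_{L^2}>0$. Otherwise $V\to U_0$ in
$C([0,T];L^2)$ along a sequence $\mu\to0$. Since $f(0)=1$, the Kato inequality reads
\[
\pd_tV_++\pd_1\big(\one_{V>0}(f(V/\mu)-1)\big)\le\mu\pd_1^2V_+ .
\]
As $U_0\ne0$ almost everywhere, the limit is $\pd_1\one_{U_0>0}\ge0$ on $\T$, which is
false.

By \eqref{eq:V}, there is thus $c_0>0$ such that, for all small $\mu$, we have
$\int(U_0-V(t))U_0\dd x\ge c_0$ at some $t\le T$. On the other hand, \eqref{eq:model} and
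Lemma~\ref{lem:occ} give $|\Ex\int(U(t)-U_0)U_0\dd x|\le C(\eta+\mu)$. Hence
$\Ex\|U(t)-V(t)\|_{L^1}\ge c_0-C(\eta+\mu)$, and a small $\eta$ gives the result.

\smallskip
2. \emph{Model} (A): \emph{a second moment.} Let $t\le\min\{T,1\}$. Take
$\psi_0\in C^\infty(\T)$ with $\psi_0''=1$ on $[-\frac13,\frac13]$, and put
$\psi:=\psi_0(x_1)-\psi_0(x_2)$. Then $\int U\psi\dd x=\int Z\psi\dd x$, and
\[
\frac{\rm d}{{\rm d}t}\int Z\psi\dd x
=\int\big((\Phi_1-1)\psi_0''(x_1)-(\Phi_2-1)\psi_0''(x_2)\big)\dd x+O(\mu),
\]
with $\Phi_i$ evaluated at $U/\mu$. On $[-\frac13,\frac13]^2$ the integrand is
$-q(U/\mu)$. On the complement $\mathcal O$, it differs from $-q(U/\mu)$ by at most
\[
C\one_{U\le1/2}\le2C(1-Z+\nu|W|).
\]
Apply \eqref{eq:weak} with a function $\phi\ge0$ equal to $1$ on $\mathcal O$ and
supported in $\{U_0=1\}$. This gives $\int_{\mathcal O}(1-Z(t))\dd x\le Ct$. Therefore
\begin{equation}\label{eq:moment}
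\Big|\Ex\int(U(t)-U_0)\psi\dd x+\Ex\int_0^t\!\!\int q(U/\mu)\dd x\dd t'\Big|
\le C(t^2+\nu+\mu).
\end{equation}
This holds also for $K=0$, that is, for $V$.

\smallskip
3. \emph{Model} (A): \emph{the layer of $V$.} Let $P:=\Phi(V/\mu)$, and multiply the
equation for $V$ by $P$. The primitive of $\Phi(\cdot/\mu)$ is $1$--Lipschitz, and
$\Phi_i'\ge\frac12\Phi'$. With \eqref{eq:V}, we obtain
\[
\int_0^t\!\!\int|\nabla P|^2\dd x\dd t'\le2\|V(t)-U_0\|_{L^1}\le C\sqrt t .
\]
Again by \eqref{eq:V}, there is $t_1>0$, independent of $\mu$, such that $\{P=0\}$ and
$\{P=1\}$ both have measure at least $\frac1{32}$ at all times up to $t_1$. We now argue as
in the Modica--Mortola lower bound for phase transitions. The $L^1$ Poincar\'e inequality
for $P^2/2-P^3/3$ gives $\int q(V/\mu)|\nabla P|\dd x\ge c$ at these times. Integrating in
time and using the Cauchy--Schwarz inequality and $q^2\le q$, we find
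\[
\int_0^t\!\!\int q(V/\mu)\dd x\dd t'\ge c\,t^{3/2}\qquad\text{for }t\le t_1 .
\]
Since $0\le q\le\one_{[-1,1]}$, Lemma~\ref{lem:occ} and \eqref{eq:moment} now yield
\[
\Ex\int(U(t)-V(t))\psi\dd x\ge c\,t^{3/2}-Ct^2-\eta-C(K\sqrt\mu+\mu).
\]
Fix $t$ small, then $\eta$ and hence $K$, and finally let $\mu$ be small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}

In each of the four steps, data that are not mentioned are zero.

\smallskip
1. \emph{The distances $\delta_0,\delta_1,\delta_2$.} For $\delta_0$, take $v=\delta$. For
$\delta_2$, take $G=\frac\delta{2\pi}\sin(2\pi x_1)e_1$, so that
$v=-t\delta\cos2\pi x_1$. For $\delta_1$, let $\theta^{-1}=\lceil\delta^{-1}\rceil$ and
$u_0=v_0=\theta^s\sin(2\pi x_1/\theta)$, so that $[u_0]_s\le C$ and $u=u_0$. The choice
$G=\theta\xi e_1$ gives $v=u_0(x-t\theta e_1)$, and the choice
$B=\theta^2e_1\otimes e_1$ gives $v=e^{-4\pi^2t}u_0$. In either case
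$\sup_t\|v-u\|_{L^1}\ge c\theta^s$.

\smallskip
2. \emph{The exponent $r_\sigma$ and the logarithm.} We perturb the classical Girsanov
equation. Let $\tau(\xi)=|\xi|^\lambda$ and $\sigma=\max\{\tau,\delta\}$. Take $v=0$ and
$u=Y(t)$, where $\mathrm{d}Y=\sigma(Y)\dd W$ and $Y(0)=0$; the coefficient $\sigma$ is
Lipschitz. Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''=2/\sigma^2$. By the It\^o
formula, $\Ex\Psi(Y(T))=T$.

If $\lambda>\frac12$, then $|\Psi'|\le C\delta^{1/\lambda-2}$, so that
$\Ex|Y(T)|\ge c\delta^{r_\sigma}$. If $\lambda=\frac12$, then
\[
\Psi(\xi)\le C|\xi|\log(1/\delta)+\xi^2,\qquad
\Ex Y(T)^2\le T\Big(\delta^2+\sup_{t\le T}\Ex|Y(t)|\Big),
\]
so that $\sup_t\Ex|Y(t)|\ge c/\log(1/\delta)$.

We have $r_F=1$ if $s\kappa=1$, and $r_A=1$ if $s\gamma=1$. Since $r_\sigma\le1$, it
remains to treat $r_F$ for $s\kappa<1$ and $r_A$ for $s\gamma<1$.

\smallskip
3. \emph{Rescaling.} Take $K$ from Proposition~\ref{prop:model}. For
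$\theta^{-1}\in\mathbb N$, put
\[
u(x,t):=\theta^sU(x_1/\theta,\dots,x_n/\theta,t),\qquad
v(x,t):=\theta^sV(x_1/\theta,\dots,x_n/\theta,t).
\]
Then $u_0=v_0$, $[u_0]_s\le C$, and $\sup_t\Ex\|v-u\|_{L^1}\ge c\theta^s$ for small $\mu$.
With $\rho:=\theta^s\mu$, these functions solve \eqref{eq:u} and \eqref{eq:v} for
\begin{gather*}
F=G=\theta^{1+s}f(\xi/\rho)e_1,\qquad
A=B=\theta^2\mu I+\frac{\theta^2}\mu\sum_{i=1}^n\Phi_i'(\xi/\rho)\,e_i\otimes e_i,\\
\sigma=K\theta^s\sqrt\mu=\ep,\qquad\tau=0 .
\end{gather*}

4. \emph{The exponents $r_F$ and $r_A$.} In Model (F), $A$ is constant, and the
$\kappa$--H\"older semi-norm of $F_u$ is at most
$C\theta\mu^{-1}\rho^{-\kappa}=C\theta^{1-s\kappa}\mu^{-1-\kappa}$. It stays bounded for
$\mu=\theta^{(1-s\kappa)/(1+\kappa)}$, and then
\[
\ep=K\theta^{\frac{1+s(2+\kappa)}{2(1+\kappa)}}=K\theta^{s/r_F}.
\]
In Model (A), which requires $d\ge2$, the flux vanishes. Since
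$y\mapsto(\theta^2\mu+y^2)^{1/2}$ is $1$--Lipschitz, the $\gamma$--H\"older semi-norm of
$\sqrt A$ is at most $C\theta\mu^{-1/2}\rho^{-\gamma}=C\theta^{1-s\gamma}\mu^{-1/2-\gamma}$.
It stays bounded for $\mu=\theta^{2(1-s\gamma)/(1+2\gamma)}$, and then
\[
\ep=K\theta^{\frac{1+s(1+\gamma)}{1+2\gamma}}=K\theta^{s/r_A}.
\]
In both cases $\mu\to0$ as $\theta\to0$, and \eqref{H1}--\eqref{H6} hold with $L$
independent of $\theta$. Let $\theta^{-1}$ be the least integer for which $\ep\le\delta$.
Then $\theta^s\ge c\delta^{r_F}$ in Model (F), and $\theta^s\ge c\delta^{r_A}$ in
Model (A). \qed

\begin{rem}
If $0<\lambda<\frac12$ in Step~2, then $\Psi(\xi)\le C|\xi|^{2-2\lambda}$ and
$\Ex Y(T)^2\le C$, uniformly in $\delta\le1$. The H\"older inequality gives
$\Ex|Y(T)|\ge c$ for all such $\delta$. Thus Theorem~\ref{thm:main} cannot be extended
below $\lambda=\frac12$ with any modulus of continuity.
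\end{rem}

\begin{thebibliography}{99}

\bibitem{Cha} A. Chaudhary, Stochastic degenerate fractional conservation laws,
arXiv:2109.11889.

\bibitem{CDK} G.-Q. Chen, Q. Ding, K.H. Karlsen, On nonlinear stochastic balance laws,
Arch. Ration. Mech. Anal. 204 (2012) 707--743.

\bibitem{CK} G.-Q. Chen, K.H. Karlsen, $L^1$-framework for continuous dependence and error
estimates for quasilinear anisotropic degenerate parabolic equations, Trans. Amer. Math.
Soc. 358 (2006) 937--963.

\bibitem{CP} G.-Q. Chen, P.H.C. Pang, Nonlinear anisotropic degenerate
parabolic-hyperbolic equations with stochastic forcing, J. Funct. Anal. 281 (2021) 109222;
arXiv:1903.02693.

\bibitem{CPe} G.-Q. Chen, B. Perthame, Well-posedness for non-isotropic degenerate
parabolic-hyperbolic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003)
645--668.

\bibitem{CG} B. Cockburn, G. Gripenberg, Continuous dependence on the nonlinearities of
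solutions of degenerate parabolic equations, J. Differential Equations 151 (1999) 231--251.

\bibitem{DGG} K. Dareiotis, M. Gerencs\'er, B. Gess, Entropy solutions for stochastic porous
media equations, J. Differential Equations 266 (2019) 3732--3763.

\bibitem{DHV} A. Debussche, M. Hofmanov\'a, J. Vovelle, Degenerate parabolic stochastic
partial differential equations: quasilinear case, Ann. Probab. 44 (2016) 1916--1955.

\bibitem{DV} A. Debussche, J. Vovelle, Scalar conservation laws with stochastic forcing,
J. Funct. Anal. 259 (2010) 1014--1042.

\bibitem{FN} J. Feng, D. Nualart, Stochastic scalar conservation laws, J. Funct. Anal. 255
(2008) 313--373.

\bibitem{GR} I. Gy\"ongy, M. R\'asonyi, A note on Euler approximations for SDEs with H\"older
continuous diffusion coefficients, Stochastic Process. Appl. 121 (2011) 2189--2200.

\bibitem{KMV} U. Koley, A.K. Majee, G. Vallet, Continuous dependence estimate for a
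degenerate parabolic-hyperbolic equation with L\'evy noise, Stoch. Partial Differ. Equ.
Anal. Comput. 5 (2017) 145--191.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, Linear and Quasilinear
Equations of Parabolic Type, Amer. Math. Soc., Providence, 1968.

\bibitem{LLST} M. Lin, Y.-J. Liu, D. Sun, K.-C. Toh, Efficient sparse semismooth Newton
methods for the clustered lasso problem, SIAM J. Optim. 29 (2019) 2026--2052.

\bibitem{LV} T. Lyons, N. Victoir, An extension theorem to rough paths, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire 24 (2007) 835--847.

\bibitem{YW} T. Yamada, S. Watanabe, On the uniqueness of solutions of stochastic
differential equations, J. Math. Kyoto Univ. 11 (1971) 155--167.

\end{thebibliography}

\end{document}
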